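\documentclass[12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\ut}{\mathfrak{ut}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\up}[1]{{\uparrow_{#1}}(\lambda)}

\begin{document}

\title{A short route to the normal subgroups of the unipotent upper triangular group}
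\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagnon indexed the normal subgroups of $\UT_n(\FF_q)$ that come from ideals of the Lie algebra $\ut_n(\FF_q)$ by labeled tight splices and labeled loopless binary matroids. For prime $q$ these are all the normal subgroups. This paper gives a short, self-contained proof. Modulo an ideal, multiplying its elements by a matrix unit on the left or on the right is a map of rank at most one, and the splice axiom and the labels say exactly that the two maps agree. The passage from ideals to normal subgroups, due to Lev\v{c}uk, is reproved from an identity that turns a Lie bracket into a single group commutator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\ut_n(\FF_q)$ be the space of strictly upper triangular $n \times n$ matrices over the field with $q$ elements. It is an associative algebra, it is a Lie algebra under $[a,b] = ab - ba$, and $\UT_n(\FF_q) = 1 + \ut_n(\FF_q)$ is a group. The conjugacy classes of this group are notoriously hard to describe, but its normal subgroups are governed by two clean theorems. The purpose of this paper is to simplify the proofs of both.

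The first theorem, due to Lev\v{c}uk, makes the problem additive. A \emph{Lie ring ideal} is an additive subgroup $\nn$ of $\ut_n(\FF_q)$ such that $[a,b] \in \nn$ whenever $a \in \nn$ and $b \in \ut_n(\FF_q)$.

\begin{introthm}[{\cite[Theorem 1]{Levcuk74}}]\label{thm:A}
Let $\nn \subseteq \ut_n(\FF_q)$. Then $1 + \nn$ is a normal subgroup of $\UT_n(\FF_q)$ if and only if $\nn$ is a Lie ring ideal.
\end{introthm}

A Lie ring ideal that is also an $\FF_q$-subspace will be called an \emph{ideal}. Write $\mathscr{I}_n(q)$ for the set of normal subgroups $1+\nn$ with $\nn$ an ideal. The second theorem, due to Gagnon, indexes this set.

\begin{introthm}[{\cite[Theorem B]{Gagnon}}]\label{thm:B}
The set $\mathscr{I}_n(q)$ is in bijection with the tuples $(\SSS, \sigma, \MMM, \tau)$ in which
\begin{itemize}
\item $(\SSS,\sigma)$ is an $\FF_q^\times$-labeled tight splice on $\{1, \ldots, n\}$, and
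\item $(\MMM,\tau)$ is an $\FF_q^\times$-labeled loopless binary matroid on the set of columns and rows of $\SSS$.
\end{itemize}
If $q$ is prime, then $\mathscr{I}_n(q)$ is the set of all normal subgroups of $\UT_n(\FF_q)$.
\end{introthm}

These objects are defined in Sections~\ref{sec:prelims} and~\ref{sec:splices}. Informally, the splice lists the corners of the support of an ideal, together with the positions beyond the corners whose matrix units are missing from the ideal. The labeled matroid is a reduced echelon form.

Two observations shorten the proof. First, a subspace $\nn$ is an ideal precisely when the two maps
\[
\nn \longrightarrow \ut_n(\FF_q)/\nn, \qquad a \longmapsto a e_{jk} + \nn \quad\text{and}\quad a \longmapsto e_{jk} a + \nn,
\]
agree for each matrix unit $e_{jk}$. Under a mild condition that every ideal satisfies, both maps have rank at most one. The main axiom for splices then says that they vanish together, and a label is the scalar that compares two equal maps of rank one. This single equivalence (Proposition~\ref{prop:criterion}) gives both directions of the classification. It replaces the construction of the splice and the separate computations of a derived ideal and of the center of a quotient in \cite[Lemmas 4.5, 4.6, 4.8 and Proposition 4.9]{Gagnon}.

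Second, if $b$ is a multiple of a matrix unit, then $1 + [a,b]$ is exactly the group commutator of $1+a$ with a suitable element. Normal subgroups are therefore closed under these brackets from the start, and one short induction proves both directions of Theorem~\ref{thm:A}. The proof in \cite[Section 5.1]{Gagnon} instead repeats the Lie algebra computations in the group, and relies on the splice of a normal subgroup and on the structure of its rows. None of that is needed here.

The bijection itself is Gagnon's. I also take from \cite{Gagnon} the bounding spaces $\mathfrak{D}$ and $\mathfrak{Z}$, the use of echelon forms, the double brackets in Lemma~\ref{lem:tight}, and the idea of comparing sums with products modulo a span of matrix units. No result of that paper is assumed. My comparison with Lev\v{c}uk's argument rests on the version in \cite{Gagnon}, which is described there as close to the original, and I claim no priority for the individual matrix identities. Earlier descriptions of the ideals appear in \cite{Levcuk76, LLHT}, and Marberg \cite{Marberg} treats the subgroups that come from associative ideals. Recently Khodyunya \cite{Khodyunya}, taking Gagnon's classification as input, turned the resulting count into an explicit sum over compositions.

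Section~\ref{sec:prelims} fixes notation and proves two elementary lemmas, and Section~\ref{sec:splices} recalls tight splices. Section~\ref{sec:ideals} classifies the ideals. Section~\ref{sec:normal}, which can be read directly after Section~\ref{sec:cores}, proves Theorem~\ref{thm:A} and then deduces Theorem~\ref{thm:B}.

\section{Preliminaries}
\label{sec:prelims}

From now on write $\FF = \FF_q$, $\ut_n = \ut_n(\FF)$, and $\UT_n = \UT_n(\FF)$.

\subsection{Nonnesting set partitions}

An \emph{edge} is a pair $(i,j)$ with $1 \le i < j \le n$, and its \emph{height} is $\Ht(i,j) = j - i$. Order the edges by $(j,k) \preceq (i,l)$ if $i \le j$ and $k \le l$. A \emph{set partition} is a set of edges in which no two have the same left endpoint or the same right endpoint. Every $\preceq$-antichain is a set partition, and these set partitions are called \emph{nonnesting}. For nonnesting $\lambda$ and $m \ge 0$, let
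\[
\up{m} = \{\beta \mid \beta \succeq \alpha \text{ and } \Ht(\beta) \ge \Ht(\alpha) + m \text{ for some } \alpha \in \lambda\}.
\]
Then $\up{0} = \lambda \sqcup \up{1}$, and
\begin{equation}\label{eq:step}
\alpha \in \up{m} \text{ and } \alpha \prec \beta \quad\text{imply}\quad \beta \in \up{m+1}.
\end{equation}

\subsection{Stable sets and their cores}
\label{sec:cores}

The matrix units $e_\alpha$, one for each edge $\alpha$, form a basis of $\ut_n$. The \emph{support} $\supp(\nn)$ of a set $\nn \subseteq \ut_n$ consists of the edges $\alpha$ such that $a_\alpha \neq 0$ for some $a \in \nn$. For $a \in \ut_n$,
\begin{equation}\label{eq:mult}
a e_{jk} = \sum_{i<j} a_{ij} e_{ik}, \qquad e_{jk} a = \sum_{l>k} a_{kl} e_{jl}, \qquad e_{ij}\, a\, e_{kl} = a_{jk} e_{il}.
\end{equation}
If the factors are arranged with $i$ weakly decreasing, then all cross terms vanish in the product
\begin{equation}\label{eq:factor}
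1 + a = \prod_{i<j} (1 + a_{ij} e_{ij}).
\end{equation}

The following notion lets one argument serve for both ideals and normal subgroups. Call $\nn \subseteq \ut_n$ \emph{stable} if
\begin{enumerate}[label=(\roman*)]
\item $\nn$ is an additive subgroup of $\ut_n$ \emph{or} $1 + \nn$ is a subgroup of $\UT_n$, and
\item $[a, t e_{jk}] \in \nn$ for all $a \in \nn$, $t \in \FF$, and $j<k$.
\end{enumerate}
Every Lie ring ideal is stable. The \emph{core} of a stable set $\nn$ is the span $\cc$ of those $e_\alpha$ with $\FF e_\alpha \subseteq \nn$. Note that if $c \in \cc$ and $c_\alpha \neq 0$, then $e_\alpha \in \cc$.

\begin{lem}\label{lem:core}
Let $\nn$ be stable with core $\cc$.
\begin{enumerate}[label=(\alph*)]
\item The core is a two-sided ideal of the associative algebra $\ut_n$, and $\nn + \cc = \nn$.
\item If $\FF v \subseteq \nn$ and the nonzero entries of $v$ lie in one matrix column or in one matrix row, then $v \in \cc$.
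\end{enumerate}
\end{lem}

\begin{proof}
(a) If $e_{jk} \in \cc$, then $\nn$ contains $[e_{jk}, te_{kl}] = te_{jl}$ and $[e_{jk}, -te_{ij}] = te_{ik}$ for all $l > k$, $i < j$, and $t \in \FF$. So $\cc$ is a two-sided ideal. The equality $\nn + \cc = \nn$ is clear if $\nn$ is an additive group. If $1+\nn$ is a group, then it contains $1 + \cc$ by~\eqref{eq:factor}, and so it contains $(1+a)\bigl(1 + (1+a)^{-1}c\bigr) = 1 + a + c$ for all $a \in \nn$ and $c \in \cc$.

(b) Suppose that $v = \sum_{i \le j} v_{ik} e_{ik}$ with $v_{jk} \neq 0$. For $i<j$ we have $[v, te_{ij}] = -t v_{jk} e_{ik}$, so $e_{ik} \in \cc$. Then $\FF e_{jk} \subseteq \FF v + \cc \subseteq \nn$, so $e_{jk} \in \cc$ as well. If instead $v = \sum_{l \ge k} v_{jl} e_{jl}$ with $v_{jk} \ne 0$, argue in the same way with $[v, te_{kl}] = t v_{jk} e_{jl}$ for $l>k$.
\end{proof}

\subsection{Loopless binary matroids}

Let $K$ be a finite totally ordered set. An \emph{increasing graph} on $K$ is a triple $(U,V,E)$ with $K = U \sqcup V$ and $E \subseteq U \times V$, such that $u < v$ for all $(u,v) \in E$. A \emph{labeling} of it is a function $\tau \colon E \to \FF^\times$.

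Loopless binary matroids on $K$ correspond to increasing graphs with no isolated vertex in $V$, a model that \cite[Section 2.3]{Gagnon} credits to Halverson and Thiem. Given the matroid, let $U$ be its lexicographically first basis, and join $u$ to $v$ when exchanging $u$ for $v$ gives a basis. In any representation over $\FF_2$, each $v \in V$ is the sum of its neighbors, so the graph determines the matroid. Conversely, this rule defines a loopless binary matroid from any such graph, and its first basis is $U$. As in \cite{Gagnon}, an \emph{$\FF^\times$-labeled loopless binary matroid} $(\MMM,\tau)$ is such a graph $\MMM$ together with a labeling $\tau$.

Now fix a decomposition $K = K_c \sqcup K_r$, and write $\varepsilon_u$, $u \in K$, for the standard basis of $\FF^K$. Call a subspace $W \subseteq \FF^K$ \emph{admissible} if no coordinate in $K_c$ vanishes identically on $W$, and $\varepsilon_u \notin W$ for every $u \in K_r$.

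\begin{lem}\label{lem:echelon}
There is a bijection $(\MMM,\tau) \mapsto W_{\MMM,\tau}$ from the $\FF^\times$-labeled loopless binary matroids on $K$ to the admissible subspaces of $\FF^K$.
\end{lem}

\begin{proof}
Reduced row echelon form matches all subspaces $W$ with all labeled increasing graphs: $U$ is the set of pivots, and $W$ has the basis
\[
\varepsilon_u + \sum_{v \,:\, (u,v) \in E} \tau(u,v)\, \varepsilon_v, \qquad u \in U.
\]
A coordinate vanishes on $W$ exactly when it is an isolated vertex in $V$, and $\varepsilon_u \in W$ exactly when $u$ is an isolated vertex in $U$. So $W$ is admissible if and only if the isolated vertices in $K_c$ lie in $U$ and those in $K_r$ lie in $V$. In a matroid, all isolated vertices lie in $U$. Moving the isolated vertices in $K_r$ from $U$ to $V$ is the required bijection.
\end{proof}

\section{Splices}
\label{sec:splices}

This section recalls the definitions of \cite[Section 3]{Gagnon} in the form needed below.

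\subsection{Tight splices}

Let $\lambda$ be a nonnesting set partition and $\nu$ a set of edges. For $j<k$, consider the two conditions
\begin{align*}
\mathrm{L}(j,k)&\colon \quad (i,j) \in \lambda \text{ and } (i,k) \in \nu \text{ for some } i, \\
\mathrm{R}(j,k)&\colon \quad (k,l) \in \lambda \text{ and } (j,l) \in \nu \text{ for some } l.
\end{align*}
The indices $i$ and $l$ are unique when they exist, since $\lambda$ is a set partition. The set $\SSS = \lambda \sqcup \nu$ is a \emph{tight splice} if $\nu$ is a set partition disjoint from $\lambda$ and
\begin{enumerate}
\item[(S1)] every $(i,k) \in \nu$ has $(i,j) \in \lambda$ or $(j,k) \in \lambda$ for some $j$ with $i<j<k$;
\item[(S2)] for all $j<k$, the conditions $\mathrm{L}(j,k)$ and $\mathrm{R}(j,k)$ are equivalent;
\item[(T)] $\SSS \cap \up{2} = \emptyset$.
\end{enumerate}
The set $\SSS$ determines $\lambda$, which is its set of minimal elements.

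These requirements amount to (S2) together with
\begin{equation}\label{eq:tight}
\nu \subseteq \up{1} \setminus \up{2}.
\end{equation}
Indeed, (S1) and (T) imply~\eqref{eq:tight}. Conversely, if~\eqref{eq:tight} holds, then $\nu$ misses $\lambda$, it is an antichain by~\eqref{eq:step}, and each of its edges covers an edge of $\lambda$, which gives (S1). Condition (T) follows because $\lambda$ misses $\up{2}$.

\subsection{Bindings, rows, and columns}

A \emph{binding} of a tight splice $\SSS = \lambda \sqcup \nu$ is a quadruple $B = (i,j,k,l)$ with $j<k$ such that $(i,j),(k,l) \in \lambda$ and $(i,k),(j,l) \in \nu$. An \emph{$\FF^\times$-labeling} of $\SSS$ is a function $\sigma$ from the bindings to $\FF^\times$. For each binding, draw two arrows:
\[
(i,j) \to (k,l) \text{ in } \lambda \qquad\text{and}\qquad (i,k) \to (j,l) \text{ in } \nu.
\]
The connected components of $\lambda$ under these arrows are the \emph{columns} of $\SSS$, and those of $\nu$ are its \emph{rows}. Let $\CR(\SSS)$ be the set of all columns and rows, with any fixed total order.

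By (T) a binding has $k = j+1$, so it is determined by $j$, and hence by the source or by the target of either of its arrows. Arrows increase the left endpoint. Each column and each row is therefore a directed path. Given a labeling $\sigma$, there is thus a unique function $w \colon \SSS \to \FF^\times$ that equals $1$ at the start of each path and satisfies
\begin{equation}\label{eq:weights}
w(k,l) = \sigma(B)\, w(i,j) \quad\text{and}\quad w(j,l) = \sigma(B)\, w(i,k)
\end{equation}
for each binding $B = (i,j,k,l)$.

\section{Lie ideals}
\label{sec:ideals}

This section writes down every ideal of $\ut_n$. For a labeled tight splice $(\SSS,\sigma)$ with $\SSS = \lambda \sqcup \nu$, let $\mathfrak{Z}$ be the space of matrices $a$ supported in $\up{0}$ such that $a_{kl} = \sigma(B) a_{ij}$ for each binding $B = (i,j,k,l)$. By~\eqref{eq:weights}, these equations say that $a_\alpha / w(\alpha)$ is constant as $\alpha$ ranges over a column. Define a linear map $\pi_{\SSS,\sigma} = \pi \colon \mathfrak{Z} \to \FF^{\CR(\SSS)}$ by
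\[
\pi(a)_{\CCC} = \frac{a_\alpha}{w(\alpha)} \ \text{ for a column $\CCC \ni \alpha$}, \qquad
\pi(a)_{\RRR} = \sum_{\beta \in \RRR} \frac{a_\beta}{w(\beta)} \ \text{ for a row $\RRR$}.
\]
This map is onto. Its kernel $\mathfrak{D}$ consists of the matrices supported in $\up{1}$ whose weighted sum along each row of $\SSS$ is zero. By~\eqref{eq:weights}, $\mathfrak{D}$ is spanned by the $e_\beta$ with $\beta \in \up{1} \setminus \nu$ and by the elements $e_{ik} - \sigma(B) e_{jl}$, one for each binding. Apply Lemma~\ref{lem:echelon} to $K = \CR(\SSS)$, with $K_c$ the set of columns and $K_r$ the set of rows.

\begin{thm}\label{thm:ideals}
The map $(\SSS,\sigma,\MMM,\tau) \mapsto \pi_{\SSS,\sigma}^{-1}(W_{\MMM,\tau})$ is a bijection from the tuples in Theorem~\ref{thm:B} to the ideals of $\ut_n$.
\end{thm}

The proof has two steps. Section~\ref{sec:criterion} attaches a unique labeled tight splice to each ideal, and Section~\ref{sec:proof} matches the ideals that share a labeled tight splice with the admissible subspaces.

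\begin{ex}
Take $n = 4$, $\lambda = \{(1,2),(3,4)\}$, and $\nu = \{(1,3),(2,4)\}$. There is one column, one row, and one binding; let its label be $s$. Then $\pi(a) = (a_{12},\, a_{13} + a_{24}/s)$, and the admissible subspaces are the lines $\FF(1,t)$ with $t \in \FF$. The corresponding ideals are
\[
\{a \in \ut_4 \mid a_{23} = 0,\ a_{34} = s a_{12},\ a_{13} + a_{24}/s = t a_{12}\}.
\]
\end{ex}

\begin{rem}
Labels are normalized here as in the worked examples of \cite[Section 4]{Gagnon}. The displayed definition of $\mathfrak{Z}$ in that section places the label on the other side of the equation.
\end{rem}

\subsection{The splice of an ideal}
\label{sec:criterion}

Let $\nn$ be any subspace of $\ut_n$. Its \emph{type} is the pair $(\lambda,\nu)$, where $\lambda$ is the set of minimal elements of $\supp(\nn)$ and
\[
\nu = \{\beta \in \up{1} \mid e_\beta \notin \nn\}.
\]
For each edge $\alpha$, let $x_\alpha \colon \nn \to \FF$ be the functional $a \mapsto a_\alpha$, and let $y_\alpha = e_\alpha + \nn \in \ut_n/\nn$.

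\begin{lem}\label{lem:tight}
The type of an ideal satisfies~\eqref{eq:tight}.
\end{lem}

\begin{proof}
Let $\nn$ be an ideal with core $\cc$, and let $a \in \nn$. By~\eqref{eq:mult},
\begin{alignat*}{2}
[[a,e_{ij}],e_{kl}] &= -a_{jk}e_{il} &\qquad& \text{for } i<j<k<l, \\
[[a,e_{r,r+1}],e_{r+1,s}] &= a e_{rs} && \text{for } s \ge r+2.
\end{alignat*}
For $s \ge r+2$, the matrices $ae_{rs}$ and $e_{rs}a = ae_{rs} - [a,e_{rs}]$ therefore lie in $\nn$, and so in $\cc$ by Lemma~\ref{lem:core}(b).

Now let $(i,l) \in \up{2}$. Choose $(j,k) \in \lambda$ below it with $(j-i) + (l-k) \ge 2$, and choose $a \in \nn$ with $a_{jk} \neq 0$. The core contains $a_{jk}e_{il}$ if $i<j$ and $k<l$, it contains $ae_{kl}$ if $i = j$, and it contains $e_{ij}a$ if $k = l$. In each case the $(i,l)$-entry is $a_{jk}$, so $e_{il} \in \cc \subseteq \nn$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\nn$ be a subspace whose type $(\lambda,\nu)$ satisfies~\eqref{eq:tight}. Then $\nn$ is an ideal if and only if $\lambda \sqcup \nu$ is a tight splice that has a labeling $\sigma$ with
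\begin{equation}\label{eq:label}
x_{kl} = \sigma(B)\, x_{ij} \quad\text{and}\quad y_{ik} = \sigma(B)\, y_{jl}
\end{equation}
for each binding $B = (i,j,k,l)$. This labeling is unique.
\end{prop}

\begin{proof}
Write $x \otimes y$ for the map $a \mapsto x(a)y$ from $\nn$ to $\ut_n/\nn$. By~\eqref{eq:mult}, $\nn$ is an ideal if and only if
\begin{equation}\label{eq:leftright}
\sum_{i<j} x_{ij} \otimes y_{ik} = \sum_{l>k} x_{kl} \otimes y_{jl} \qquad \text{for all } j<k.
\end{equation}
Every term has the form $x_\alpha \otimes y_\beta$ with $\alpha \prec \beta$. Such a term is nonzero if and only if $\alpha \in \lambda$ and $\beta \in \nu$. Indeed, if it is nonzero, then $\alpha \in \up{0}$, so $\beta \in \up{1}$, and hence $\beta \in \nu$. Since $\beta \notin \up{2}$, \eqref{eq:step} gives $\alpha \notin \up{1}$, so $\alpha \in \lambda$. The converse is immediate from the definition of the type.

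The left side of~\eqref{eq:leftright} therefore has exactly one nonzero term if $\mathrm{L}(j,k)$ holds, and none otherwise. The same is true of the right side and $\mathrm{R}(j,k)$. So the two sides agree if and only if either both conditions fail, or both hold and
\[
x_{ij} \otimes y_{ik} = x_{kl} \otimes y_{jl} \qquad \text{for the resulting binding } (i,j,k,l).
\]
These two maps have rank one. They are equal if and only if $x_{kl} = s\,x_{ij}$ and $y_{ik} = s\,y_{jl}$ for some $s \in \FF^\times$, and $s$ is then unique. Thus~\eqref{eq:leftright} is equivalent to (S2) together with~\eqref{eq:label}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ideals}}
\label{sec:proof}

\begin{proof}
By Lemma~\ref{lem:tight} and Proposition~\ref{prop:criterion}, each ideal determines a unique labeled tight splice $(\lambda \sqcup \nu, \sigma)$, and the ideals that determine a given one are exactly the subspaces $\nn$ of type $(\lambda,\nu)$ satisfying~\eqref{eq:label}. Written out, these conditions are:
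\begin{enumerate}
\item $x_\alpha = 0$ for $\alpha \notin \up{0}$, and $x_{kl} = \sigma(B)x_{ij}$ for each binding;
\item $y_\beta = 0$ for $\beta \in \up{1} \setminus \nu$, and $y_{ik} = \sigma(B) y_{jl}$ for each binding;
\item $x_\alpha \neq 0$ for $\alpha \in \lambda$, and $y_\beta \ne 0$ for $\beta \in \nu$.
\end{enumerate}
The first says that $\nn \subseteq \mathfrak{Z}$ and the second that $\mathfrak{D} \subseteq \nn$. Together they say that $\nn = \pi^{-1}(W)$ for a unique subspace $W$ of $\FF^{\CR(\SSS)}$. We have $x_\alpha(a) = w(\alpha)\pi(a)_{\CCC}$ for $\alpha$ in a column $\CCC$, and $\pi(e_\beta) = \varepsilon_{\RRR}/w(\beta)$ for $\beta$ in a row $\RRR$. So the third condition says that $W$ is admissible, and Lemma~\ref{lem:echelon} finishes the proof.
\end{proof}

\section{Normal subgroups}
\label{sec:normal}

It remains to pass from $\ut_n$ to $\UT_n$. The plan is to show that normal subgroups give stable sets, and that on a stable set the two group laws agree modulo the core.

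\begin{lem}\label{lem:normalstable}
If $1 + \nn$ is a normal subgroup of $\UT_n$, then $\nn$ is stable.
\end{lem}

\begin{proof}
Let $a \in \nn$, and put $g = 1+a$ and $b = te_{jk}$. Since $g$ is upper triangular, $b^2 = bgb = 0$. Hence $h = 1 + bg \in \UT_n$ has inverse $1 - bg$, and
\[
ghg^{-1}h^{-1} = (1 + gb)(1 - bg) = 1 + [a,b].
\]
The left side lies in $1 + \nn$ by normality.
\end{proof}

\begin{lem}\label{lem:square}
If $\nn$ is stable with core $\cc$, then $aa' \in \cc$ for all $a, a' \in \nn$.
\end{lem}

\begin{proof}
It suffices to show that $\nn e_{jk} \subseteq \cc$ for every $(j,k) \in \supp(\nn)$. We use downward induction on $j$. Let $a \in \nn$, and choose $d \in \nn$ with $d_{jk} \neq 0$. Whenever $a_{kl} \neq 0$, the inductive hypothesis applies to $(k,l)$ and gives $de_{kl} \in \cc$. The $(j,l)$-entry of this matrix is $d_{jk}$, so $e_{jl} \in \cc$. It follows that $e_{jk}a = \sum_l a_{kl}e_{jl} \in \cc$. (For the largest $j$ there is no such $l$, and $e_{jk}a = 0$.) Then
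\[
t\,ae_{jk} = [a, te_{jk}] + te_{jk}a \in \nn + \cc = \nn \qquad \text{for all } t \in \FF,
\]
and Lemma~\ref{lem:core}(b) gives $ae_{jk} \in \cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Either condition in the theorem makes $\nn$ stable, by Lemma~\ref{lem:normalstable} or by definition. So let $\nn$ be stable; we show that both conditions hold. For $a,a' \in \nn$, Lemmas~\ref{lem:square} and~\ref{lem:core}(a) give
\[
(1+a)(1+a') \in 1 + a + a' + \cc \qquad\text{and}\qquad (1+a)^{-1} \in 1 - a + \cc.
\]
Since $\nn + \cc = \nn$, the set $\nn$ is an additive group if and only if $1 + \nn$ is a group. One of the two holds, so both do. The elements $b = te_{jk}$ generate $\ut_n$ additively, so $\nn$ is a Lie ring ideal. The elements $1+b$ generate $\UT_n$ by~\eqref{eq:factor}, and
\[
(1+b)^{-1}(1+a)(1+b) = 1 + a + [a,b] \in 1 + \nn,
\]
so $1+\nn$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
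Compose the bijection of Theorem~\ref{thm:ideals} with $\nn \mapsto 1 + \nn$. By Theorem~\ref{thm:A}, the resulting sets are normal subgroups. If $q$ is prime, then every additive subgroup of $\ut_n$ is a subspace, so the same theorem shows that every normal subgroup occurs.
\end{proof}

\begin{rem}
The finiteness of $\FF$ plays no role in the proofs of Theorems~\ref{thm:A} and~\ref{thm:ideals}, so both hold as stated over any field.
\end{rem}

\end{document}
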